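# Linear equations over multiplicative groups in positive characteristic: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Derksen and Masser gave an effective description of the points of a linear variety whose coordinates lie in a finitely generated multiplicative group in positive characteristic. We give a short self-contained proof, using one differentiation and a spanning tree. The resulting explicit estimates are linear in the height of the variety.*

2020 MSC codes. 11D04, 11D61, 11G50, 14G17.

## 1. Introduction

In 2010 Derksen and Masser [DM] showed how to solve any system of linear equations in positive characteristic when the unknowns lie in a finitely generated multiplicative group. Their work grew out of Masser's paper [Mass] on mixing and Derksen's paper [D] on recurrences. Here we give a much shorter proof, whose substance is the two lemmas of section 3. We assume only textbook facts about valuations, separability and lattices.

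Let us first recall what happens in zero characteristic. If $G$ is a subgroup of the multiplicative group $K^*$ of a field $K$, then $\mathbf P_n(G)$ denotes the set of projective points which can be written with all coordinates in $G$. For a variety $V$ in $\mathbf P_n$ we put $V(G)=V\cap\mathbf P_n(G)$. Throughout, $n\ge1$.

**Theorem A** (Evertse [E], van der Poorten–Schlickewei [PS]). *Suppose that $K$ has characteristic zero, that $G$ is finitely generated, and that $a_0,\dots,a_n$ lie in $K^*$. Then only finitely many points of $\mathbf P_n(G)$ satisfy*
$$a_0X_0+\cdots+a_nX_n=0\tag{1.1}$$
*with no non-empty proper subsum vanishing.*

In characteristic $p$ the Frobenius spoils this. Thus $x+y=1$ has all the solutions $(t^{p^e},(1-t)^{p^e})$ in the group generated by $t$ and $1-t$ in $\mathbf F_p(t)$. The theorem of [DM] says that translated and nested forms of this example account for everything. To state it we need some notation.

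Varieties are identified with their points over an algebraic closure $\overline K$. Points are multiplied coordinatewise, so that a point $\psi$ without zero coordinates is also an automorphism of $\mathbf P_n$. The radical $\sqrt G$ consists of the elements of $K$ having a positive power in $G$. The points of $\mathbf P_n(\sqrt G)$ are called *$\sqrt G$-automorphisms*.

A *coset* is a variety defined by equations $X_i=aX_j$ with $i\neq j$ and $a\ne0$. It is a *subgroup* if every $a$ is $1$. So a subgroup $S$ amounts to a partition of $\{0,\dots,n\}$ into blocks on which the coordinates agree. A coset on which no coordinate vanishes identically is a translate $\tau S$ of a subgroup.

For a power $q>1$ of $p$ write $\varphi(x)=x^q$. For a set $Z$ of points put
$$[\psi_1,\dots,\psi_m]_qZ=\bigcup_{e_1,\dots,e_m\ge0}(\psi_1^{-1}\varphi^{e_1}\psi_1)\cdots(\psi_m^{-1}\varphi^{e_m}\psi_m)(Z),$$
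which means $Z$ if $m=0$. Finally let $\Sigma(V)$ be the group of all $\sigma$ in $\mathbf P_n(G)$ with $\sigma V=V$.

**Descent Step.** *Let $K$ be finitely generated and transcendental over $\mathbf F_p$, and let $G$ be finitely generated. One can compute a power $q$ of $p$ with the following property. For each non-empty linear variety $V$ over $K$ which is not a coset, one can compute a finite collection $\mathcal W$ of proper linear subvarieties $W$ of $V$, defined over $K$ and with $\Sigma(V)\subseteq\Sigma(W)$, such that either*
$$V(G)=\bigcup_{W\in\mathcal W}W(G)\tag{a}$$
*or*
$$V(G)=\Sigma(V)\bigcup_{W\in\mathcal W}[\psi]_q\big(W(G)\big).\tag{b}$$
*The computation specifies the case. In case* (b) *it also supplies the $\sqrt G$-automorphism $\psi$, for which $\psi V$ is defined over $\mathbf F_q$ and $\psi^{q-1}$ lies in $\mathbf P_n(G)$.*

Iteration gives the main theorem of [DM].

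**Theorem 1** (Derksen–Masser). *Let $V$ be any linear variety in $\mathbf P_n$ over a field $K$ of characteristic $p>0$, and let $G$ be a subgroup of $K^*$ with $\sqrt G$ finitely generated. One can effectively compute a power $q$ of $p$ and a decomposition of $V(G)$ as a finite union of sets*
$$[\psi_1,\dots,\psi_m]_qT(G),\qquad 0\le m\le n-1,$$
*in which the $\psi_i$ are $\sqrt G$-automorphisms and $T$ is a coset inside $V$.*

Here $[\psi_1,\dots,\psi_m]_qT(G)$ means the set of points over $G$ on $[\psi_1,\dots,\psi_m]_qT$. One could instead apply the operators to $T(G)$, as is done in places in [DM]. In our decomposition the two readings agree when $T$ is a point. But in general the second reading makes the statement false, as we show in section 6. The same example shows the need for the factor $\Sigma(V)$ in (b), which is absent from the Descent Steps of [DM].

The sets in Theorem 1 are quite explicit. We shall have $T=\tau S$ with $\tau$ and all the $\psi_i^{q-1}$ in $\mathbf P_n(G)$, and then
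$$[\psi_1,\dots,\psi_m]_qT(G)=\big([\psi_1,\dots,\psi_m]_q\{\tau\}\big)\,S(G).\tag{1.2}$$

There are two companions of Theorem 1 in [DM]. They involve the more symmetric sets
$$(\pi_0,\dots,\pi_m)_q=\{\pi_0\pi_1^{q^{l_1}}\cdots\pi_m^{q^{l_m}}:\ l_1,\dots,l_m\ge0\}.$$

**Theorem 2** (Derksen–Masser). *In the situation of Theorem 1, one can also effectively write $V(G)$ as a finite union of sets $(\pi_0,\dots,\pi_m)_qS(G)$, where $0\le m\le n-1$, the $\pi_i$ lie in $\mathbf P_n(\sqrt G)$ and $S$ is a subgroup.*

**Theorem 3** (Derksen–Masser). *Suppose further that $V$ is the hyperplane* (1.1), *with all $a_i\ne0$. Then the points of $V(G)$ with no non-empty proper subsum vanishing are covered by finitely many effectively computable subsets $[\psi_1,\dots,\psi_m]_q\{\tau\}$ of $V(G)$, and also by finitely many effectively computable subsets $(\pi_0,\dots,\pi_m)_q$ of $V(G)$. Here $m$, the $\psi_i$ and the $\pi_i$ are as above.*

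We turn to earlier work. Equations in two unknowns were treated by Mason [Maso] and Voloch [V]. In the setting of Mordell–Lang, the non-isotrivial case was studied by Abramovich and Voloch [AV] and Hrushovski [Hr], and the isotrivial case by Moosa and Scanlon [MS], without effectivity. Effective results by means of finite automata are due to Adamczewski and Bell [AB] and to Bell, Ghioca and Moosa [BGM]. These apply to more general varieties, but their main statements contain neither the linearity of the cosets nor the bound $n-1$. Dong and Shafrir [DS1], [DS2] have passed from fields to modules, and their shorter proof [DS2] takes the theorem of [DM] as its input.

Closest to the present paper, apart from [DM] itself, is the work of Leitner [Le] and of Koymans and Pagano [KP] on three unknowns. In [KP] one extracts $p$th roots, differentiates once, and then examines a list of cases.

The proof in [DM] uses generalized Wronskians, with a case distinction according to a dimension over the field of $p$th powers. It then passes in separate stages from hyperplanes to general varieties, and from $\sqrt G$ to $G$. We avoid all this by attaching to each solution a *level*. This is the largest power $P$ of $p$ such that all terms of the normalized equations are $P$th powers. At any fixed level, one differentiation produces a new linear equation from a finite list. At any large level, the solution comes by Frobenius from a solution of lower level, again over $G$. Both arguments work directly for every $V$ and $G$.

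Several ingredients are borrowed, although we prove them here. Differentiation and the division into classes modulo powers go back to [Maso], [V], [AV], [Mass] and [D]. Scaling a matrix along a spanning tree is a standard device of matroid theory (see [BL] and section 6.4 of [O]). The invariants it produces are essentially the quotients (6.2) of [DM]. Our Lemmas 2.1(b), 4.1 and 5.1 are variants of Lemmas 4.5, 12.1 and 3.4 of [DM]. The deduction of Theorems 2 and 3 follows their section 12.

As for effectivity, our proof is itself an algorithm, so no estimates for the solutions are needed. But they come at little extra cost. The height $h$, the degree $d$ and the regulator $R(G)$ below are those of [DM], and we recall them in sections 2 and 5.

**Theorem 4.** *Let $K$ be finitely generated and transcendental over $\mathbf F_p$, let $G$ be finitely generated of rank $r\ge1$, and let $V$ be non-empty. For any $q$ satisfying* (2.3) *below, the decomposition in Theorem 1 can be chosen with*
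$$\max\{h(\psi_1),\dots,h(\psi_m),h(T)\}\le\big(12n^2r^2d\,R(G)^3\big)^{\dim V}\max\{h(V),q^2\}.$$

In the corresponding estimate (12.1) of [DM], the exponent of $h(V)$ is $(2n)^{\dim V+1}$ instead of $1$.

The paper is arranged as follows. Section 2 collects some facts about $K$ and $G$. Section 3 proves the Descent Step, and section 4 deduces Theorems 1, 2 and 3. The last two sections are not needed for these: section 5 proves Theorem 4, and section 6 gives the example mentioned above.

## 2. Heights and radicals

In Theorems 1, 2 and 3 the group $G$ is finitely generated. We may replace $K$ by the field generated by $G$ and the coefficients of $V$, because this preserves $V(G)$ and can only shrink $\sqrt G$. If that field is finite, we simply list the points of $V(G)$.

So let $K$ be finitely generated and transcendental over $\mathbf F_p$. The field $k=K\cap\overline{\mathbf F}_p$ is finite. Hence $K=k(\mathbf t)(\theta)$ for independent variables $\mathbf t=(t_1,\dots,t_\nu)$ and some $\theta$ separable over $k(\mathbf t)$, say of degree $d$. For computations we suppose that $K$ is given in this form and that $G$ is given by generators $g_1,\dots,g_s$.

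By separability the derivations $D=\partial/\partial t_i$ extend to $K$, and each element of $K$ is uniquely $\alpha=\sum_{l=0}^{d-1}\alpha_l\theta^{pl}$ with $\alpha_l$ in $k(\mathbf t)$. Here $D\alpha=\sum(D\alpha_l)\theta^{pl}$, and $\alpha$ is a $p$th power exactly when all the $\alpha_l$ are $p$th powers in $k(\mathbf t)$. So two familiar properties of $k(\mathbf t)$ pass to $K$. An element killed by every $D$ is a $p$th power, and $p$th roots can be computed when they exist.

On $k(\mathbf t)$ take the valuations $(\deg f)\,\mathrm{ord}_f$, for irreducible polynomials $f$ up to scalars, together with $-\deg$. Extend them to $K$ in all possible ways, and multiply each extension by its local degree. This gives valuations $v:K^*\to\mathbf Z$, almost all zero at any given $\alpha$, with $\sum_vv(\alpha)=0$ (see Chapter 1 of [BG]). The height of a projective point, or of a non-zero vector, is
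$$h(\alpha_0:\dots:\alpha_l)=-\sum_v\min_iv(\alpha_i).$$
We put $h(\alpha)=h(1:\alpha)$. For $\alpha\neq0$ this integer equals $\frac12\sum_v|v(\alpha)|$.

Let $A$ be the irreducible polynomial over $k[\mathbf t]$ with root $\alpha$. Let $e\le d$ be its degree and $\delta$ the largest total degree of a coefficient. The coefficients are coprime, so their vector has height $d\delta$. By Gauss's Lemma in a splitting field, this is also the sum of the heights of the $e$ conjugate roots. Thus
$$e\,h(\alpha)=d\delta.\tag{2.1}$$
So $h(\alpha)$ is computable, and it vanishes only for $\alpha$ in $k$. As $h(\alpha^P)=Ph(\alpha)$, we deduce that
$$\text{if }\alpha\text{ is a }P\text{th power in }K\text{ and }P>h(\alpha),\text{ then }\alpha\in k.\tag{2.2}$$

Write $\mathcal L(\alpha)$ for the row vector of all the $v(\alpha)$. Number the generators so that $\mathcal L(g_1),\dots,\mathcal L(g_r)$ form a basis of the rational span of $\mathcal L(G)$. Let $R$ be the largest absolute value of an $r\times r$ minor of these rows, with $R=1$ if $r=0$. Define the computable integers
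$$B=\prod_{l=1}^s\max\{1,2h(g_l)\},\qquad N=|k^*|\,B!,\qquad \eta=\max\Big\{1,\sum_{l=1}^sh(g_l)\Big\}.$$
A determinant is bounded by the product of the $\ell^1$-norms of its rows, so $R\le B$.

**Lemma 2.1.** (a) *Every $\gamma$ in $\sqrt G$ has $\gamma^N$ in $G$.*

(b) *Let $\alpha$ be in $K^*$ and $g$ in $G$. If $\alpha g$ is a $P$th power in $K$ with $P>2Rh(\alpha)$, then $\alpha$ lies in $\sqrt G$.*

(c) *One can decide whether a given $\alpha$ in $K^*$ lies in $G$.*

*Proof.* Suppose that $\mathcal L(\gamma)=\sum_{l\le r}e_l\mathcal L(g_l)$ with rational $e_l$, as is the case for $\gamma$ in $\sqrt G$. By Cramer's Rule the $Re_l$ are integers of absolute value at most $2Bh(\gamma)$. The element $\gamma^R\prod_{l\le r} g_l^{-Re_l}$ has height zero, so it lies in $k^*$. Hence $\gamma^N$ lies in the group generated by $g_1,\dots,g_r$. This proves (a).

It also shows that for $\alpha$ outside $\sqrt G$ the rows $\mathcal L(g_1),\dots,\mathcal L(g_r),\mathcal L(\alpha)$ are independent. Let $\Delta\neq0$ be a minor of size $r+1$. Expanding along the last row gives $|\Delta|\le2Rh(\alpha)$. Replacing that row by $\mathcal L(\alpha g)$ does not change $\Delta$, so $P$ divides $\Delta$. This proves (b).

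Finally suppose that $\alpha=g_1^{e_1}\cdots g_s^{e_s}$. By the first paragraph we may take $0\le e_l<N$ for $l>r$. Applying that paragraph to $\gamma=\alpha\prod_{l>r}g_l^{-e_l}$, we find that all $|e_l|\le2B(h(\alpha)+N\eta)$. So a finite search settles (c). ∎

From now on we fix a power $q$ of $p$ such that
$$k\subseteq\mathbf F_q,\qquad \gamma^{q^2-q}\in G\ \text{ for all }\gamma\in\sqrt G.\tag{2.3}$$
For example $q=|k|^{\phi(N)}$, with Euler's function, will do. For then the $p$-part of $N$ divides $q$ and the rest of $N$ divides $q-1$. Any other exponent of $\sqrt G/G$ could replace $N$; in particular $q=|k|$ is allowed when $G=\sqrt G$.

## 3. Levels

Let $V$ be as in the Descent Step. By elimination we can split $\{0,\dots,n\}$ into two sets $I,J$ and define $V$ by
$$X_i=\sum_{j\in J}a_{ij}X_j\qquad(i\in I).\tag{3.1}$$
The $X_j$ $(j\in J)$ are then linearly independent on $V$, and the $a_{ij}$ are determined by $V$, $I$ and $J$.

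Form a graph on $\{0,\dots,n\}$ with an edge $ij$ whenever $a_{ij}\ne0$. For $x$ in $\mathbf P_n(G)$ and each edge put
$$c_{ij}(x)=a_{ij}x_j/x_i.$$
These are the non-zero coefficients in the equations (3.1) for $x^{-1}V$. Hence $\Sigma(V)$ consists of the $\sigma$ in $\mathbf P_n(G)$ with $\sigma_i=\sigma_j$ on every edge. Also $x$ lies on $V$ if and only if
$$\sum_jc_{ij}(x)=1\qquad(i\in I),\tag{3.2}$$
where $j$ runs over the neighbours of $i$.

The *level* of $x$ is the largest $P$ among $1,p,p^2,\dots$ such that all the $c_{ij}(x)$ are $P$th powers in $K$. If there is no largest, the level is $\infty$.

**Lemma 3.1.** *For each $P$, finite or not, the points of $V(G)$ of level $P$ lie in finitely many computable proper linear subvarieties $W$ of $V$, defined over $K$ and with $\Sigma(V)\subseteq\Sigma(W)$.*

*Proof.* If $x$ in $V(G)$ has level $\infty$, then by (2.2) the $c_{ij}=c_{ij}(x)$ lie in the finite set $k^*$. For each family of $c_{ij}$ in $k^*$ satisfying (3.2), let $W$ be the coset defined by $a_{ij}X_j=c_{ij}X_i$ for all edges. Summing over $j$ shows that $W\subseteq V$, and $W\ne V$ because $V$ is not a coset. These $W$ are stable under $\Sigma(V)$ and contain all the points in question.

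Now let $P$ be finite. From the generators of $G$ we can list finitely many $\xi$ in $\mathbf P_n(G)$ such that every $x$ in $\mathbf P_n(G)$ is some $\xi y^{pP}$ with $y$ in $\mathbf P_n(G)$. Then
$$c_{ij}(x)=c_{ij}(\xi)\,(y_j/y_i)^{pP},$$
so $x$ has level $P$ exactly when $\xi$ has.

Fix $\xi$ of level $P$. Choose $i$ such that some $c_{ij}(\xi)$ is not a $pP$th power, and write $c_{ij}(\xi)=u_j^P$ for the neighbours $j$ of $i$. Some $u_j$ is not a $p$th power, so we can choose $D$ such that the $Du_j$ are not all zero.

If $x=\xi y^{pP}$ lies on $V$, then taking the $P$th root of (3.2) gives $\sum_ju_j(y_j/y_i)^p=1$. Applying $D$ gives $\sum_j(Du_j)(y_j/y_i)^p=0$. We raise this to the power $P$ and multiply by $x_i$, and we find that $x$ satisfies
$$\sum_j\Big(\frac{Du_j}{u_j}\Big)^{P}a_{ij}X_j=0.\tag{3.3}$$
This equation does not depend on $y$. It is a non-trivial relation between the $X_j$ $(j\in J)$, so it cuts out a proper subvariety $W$ of $V$. And $W$ is stable under each $\sigma$ in $\Sigma(V)$, because $\sigma_j=\sigma_i$ for all the $j$ occurring. ∎

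To deal with large levels we normalize (3.1). In each connected component of the graph choose a root and a spanning tree. Working outwards from the roots, we find unique $f_0,\dots,f_n$ in $K^*$, equal to $1$ at the roots, such that the quantities
$$b_{ij}=a_{ij}f_i/f_j$$
equal $1$ on all edges of the trees. Put $\psi=(f_0:\dots:f_n)$. Then $\psi V$ is defined by (3.1) with $b_{ij}$ in place of $a_{ij}$. Write $F=\psi^{-1}\varphi\psi$, so that $F(y)=\psi^{q-1}y^q$, and put
$$P_0=\max\{q^2,\ \max_{i,j}h(b_{ij}),\ 2R\max_ih(f_i)\}.\tag{3.4}$$
Any larger $P_0$ serves as well, so for computing we may replace $R$ by $B$.

**Lemma 3.2.** *Suppose that $x$ in $V(G)$ has finite level $P>P_0$. Then*
$$\text{all the }b_{ij}\text{ lie in }k\text{ and all the }f_i^{q-1}\text{ lie in }G.\tag{3.5}$$
*Further $x=\sigma F(y)$ for some $\sigma$ in $\Sigma(V)$ and some $y$ in $V(G)$ of level $P/q$.*

*Proof.* Take the coordinates $x_i$ in $G$, and let $\sigma_i$ be the coordinate of $x$ at the root of the component of $i$. This defines a point $\sigma$ of $\Sigma(V)$. The elements $z_i=f_ix_i/\sigma_i$ equal $1$ at the roots, and
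$$c_{ij}(x)=b_{ij}z_j/z_i.$$
On each edge of a tree, therefore, $z_j/z_i$ is a $P$th power. It follows that every $z_i$ is a $P$th power, and then that every $b_{ij}$ is too. By (2.2) the $b_{ij}$ lie in $k$, and by Lemma 2.1(b) the $f_i$ lie in $\sqrt G$.

As $q^2$ divides $P$, we can write $z_i=w_i^{q^2}$, with $w_i$ necessarily in $\sqrt G$. By (2.3) the elements
$$y_i=w_i^q/f_i=(x_i/\sigma_i)\,w_i^{\,q-q^2}$$
lie in $G$. They satisfy $f_i^{q-1}y_i^q=x_i/\sigma_i$. This completes the proof of (3.5) and shows that $x=\sigma F(y)$.

Finally $c_{ij}(y)=b_{ij}(w_j/w_i)^q$ and $b_{ij}^q=b_{ij}$, so that $c_{ij}(y)^q=c_{ij}(x)$. Thus $y$ satisfies (3.2) and has level $P/q$. ∎

*Proof of the Descent Step.* Let $\mathcal W$ consist of the varieties of Lemma 3.1 for all $P\le P_0$ and for $P=\infty$. By Lemma 2.1(c) we can test (3.5).

If (3.5) fails, then by Lemma 3.2 no other level occurs on $V(G)$, and we have (a).

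If (3.5) holds, then $\psi$ has the required properties. In particular $F(V)=V$ and $F$ maps $\mathbf P_n(G)$ into itself, so the right-hand side of (b) lies in $V(G)$. Conversely take $x$ in $V(G)$, and apply Lemma 3.2 as long as the level is finite and exceeds $P_0$. The level drops each time. Since $F(\sigma y)=\sigma^qF(y)$, we end with $x=\sigma F^e(y)$ for some $e\ge0$, some $\sigma$ in $\Sigma(V)$ and some $y$ in one of the $W(G)$. This is (b). ∎

## 4. Proof of Theorems 1, 2 and 3

A subgroup satisfies $\varphi(S)=S$. So for $T=\tau S$ we have
$$[\psi_1,\dots,\psi_m]_qT=\big([\psi_1,\dots,\psi_m]_q\{\tau\}\big)S.\tag{4.1}$$
If $\tau$ and the $\psi_i^{q-1}$ lie in $\mathbf P_n(G)$, then so does every point of $[\psi_1,\dots,\psi_m]_q\{\tau\}$, and (1.2) follows.

*Proof of Theorem 1.* We show by induction on $\dim V$ that $V(G)$ is covered by finitely many computable sets (4.1), each contained in $V$, in which the $\psi_i$ are $\sqrt G$-automorphisms and
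$$\tau,\ \psi_i^{q-1}\in\mathbf P_n(G),\qquad m+\dim T\le\dim V,\qquad\Sigma(V)\subseteq S.$$

If $V$ is empty or some coordinate vanishes on it, there is nothing to cover. Otherwise suppose first that $V$ is a coset. Write $V=\tau S$, where $\tau$ has a coordinate $1$ in each block. If $\tau$ is not in $\mathbf P_n(G)$, which we can decide, then $V(G)$ is empty. If it is, we take $m=0$ and $T=V$. Here $\sigma V=V$ implies that $\sigma\tau$ lies in $\tau S$, and so that $\sigma$ lies in $S$.

If $V$ is not a coset, we apply the Descent Step, and then the induction hypothesis to each $W$. In case (a) the resulting sets already suffice. In case (b) we replace each of them, say $Z=[\psi_1,\dots,\psi_m]_qT$ inside $W$, by
$$[\psi]_qZ=[\psi,\psi_1,\dots,\psi_m]_qT.$$
This lies in $V$ because $\psi V$ is defined over $\mathbf F_q$. By (4.1) it is stable under $\Sigma(V)\subseteq\Sigma(W)\subseteq S$. So (b) shows that the new sets cover $V(G)$. Also $m+1+\dim T\le\dim W+1\le\dim V$, and the induction is complete.

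Intersecting with $\mathbf P_n(G)$ gives the required decomposition. Taking all exponents $e_i=0$ shows that $T\subseteq V$. Finally $m\le\dim V\le n-1$ unless $V=\mathbf P_n$, and in that case $m=0$. ∎

For Theorem 2 we need one observation.

**Lemma 4.1.** *Let $\pi$ be a vector in $\overline K^{\,n+1}$. A linear subspace which contains $\pi^{q^l}$ for all large $l$ contains it for all $l\ge0$.*

*Proof.* Let $U_L$ be the span of the $\pi^{q^l}$ with $l\ge L$. Then $U_L\subseteq U_0$. But $U_L=\varphi^L(U_0)$ has the same dimension as $U_0$, because $\varphi$ is an automorphism of $\overline K$. So $U_L=U_0$. ∎

*Proof of Theorem 2.* Consider one of the sets (4.1) just constructed. If $m=0$ take $\pi_0=\tau$. Otherwise put
$$\pi_0=\psi_1^{-1},\qquad\pi_i=\psi_i\psi_{i+1}^{-1}\ \ (0<i<m),\qquad\pi_m=\psi_m\tau.$$
Writing $l_i=e_1+\cdots+e_i$, we see that the set consists of the points
$$\pi_0\pi_1^{q^{l_1}}\cdots\pi_m^{q^{l_m}}\sigma\qquad(\sigma\in S)\tag{4.2}$$
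with $0\le l_1\le\cdots\le l_m$. All of these lie on $V$.

Suppose for some $i\ge2$ that (4.2) lies on $V$ whenever $l_1\le\cdots\le l_i$, with no condition on the later exponents. Let $l_i$ vary, keeping everything else fixed. Lemma 4.1 shows that the condition $l_{i-1}\le l_i$ can be dropped. Descending from $i=m$, we conclude that (4.2) lies on $V$ for all $l_1,\dots,l_m\ge0$.

Moreover (4.2) equals $\tau\sigma\prod_{i=1}^m\pi_i^{q^{l_i}-1}$, and the $\pi_i^{q-1}$ lie in $\mathbf P_n(G)$. Hence $(\pi_0,\dots,\pi_m)_qS(G)$ lies in $V(G)$. It contains the set (1.2), and so the union of these new sets is $V(G)$. ∎

*Proof of Theorem 3.* A point $x$ of $V(G)$ lies in one of our sets (4.1), and then $xS\subseteq V$. The point with coordinates $1$ on a given block and $0$ elsewhere lies in $S$. So the sum of the $a_ix_i$ over each block vanishes. If no non-empty proper subsum vanishes, there is therefore only one block, and $S$ is a single point. In that case
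$$x\in[\psi_1,\dots,\psi_m]_q\{\tau\}\subseteq(\pi_0,\dots,\pi_m)_q\subseteq V(G),$$
as required. ∎

## 5. Estimates

The height $h(V)$ is the height of the vector of maximal minors of an independent system of equations for $V$, with $h(\mathbf P_n)=0$. Expanding minors shows that adjoining an independent equation increases this by at most the height of its coefficient vector. For (3.1) the minors include $1$ and all the $a_{ij}$, up to sign. So each $a_{ij}$, and each non-zero vector formed from them, has height at most $h(V)$.

The regulator $R(G)$ is the Euclidean determinant of the lattice $\mathcal L(G)$. By the Cauchy–Binet formula, $R(G)^2$ is the sum of the squares of the $r\times r$ minors of any basis.

**Lemma 5.1.** *For $u$ in $K^*$ we have $h(Du/u)\le2d\,h(u)$.*

*Proof.* Take $A,e,\delta$ as in (2.1) with $\alpha=u$, and let $A^D$ be obtained by applying $D$ to the coefficients. By separability $A'(u)\neq0$, and $Du/u=-A^D(u)/(uA'(u))$. The numerator and denominator are polynomials in $u$ of degree at most $e$, with coefficients in $k[\mathbf t]$ of degree at most $\delta$. Estimating at each valuation gives
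$$h(Du/u)\le eh(u)+d\delta=2eh(u)\le2d\,h(u).\qquad ∎$$

**Lemma 5.2.** *If $r\ge1$, the generators of $G$ can be chosen with $R\le R(G)$ and $\eta\le r^2R(G)^2$.*

*Proof.* Multiply a basis matrix of $\mathcal L(G)$ on the left by the adjugate of a non-singular $r\times r$ submatrix. We get $r$ independent lattice vectors. In each of them the non-zero entries are, up to sign, minors on distinct sets of columns. So each has $\ell^1$-norm at most $R(G)^2$.

The usual triangular construction gives a lattice basis whose members are combinations of these vectors with coefficients in $[0,1]$. Its members lift to elements of $G$ of height at most $\frac12rR(G)^2$. It remains to adjoin a generator of $G\cap k^*$, which has height zero. ∎

*Proof of Theorem 4.* Choose the generators as in Lemma 5.2, and put
$$M(V)=\max\{h(V),q^2\},\qquad C=12n^2dR\eta\le12n^2r^2d\,R(G)^3.$$
Each Descent Step lowers the dimension. So it suffices to prove that in a single step $h(\psi)\le CM(V)$, and that $h(W)\le CM(V)$ for each non-empty $W$.

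The trees have at most $n$ edges in all. Each contributes one fixed factor $a_{ij}^{\pm1}$, and each $f_i$ is the product of some of these factors. Hence $h(f_i)\le h(\psi)\le nh(V)$ and $h(b_{ij})\le(n+1)h(V)$. By (3.4) we get
$$P_0\le2nR\,M(V).$$

At level $\infty$, a non-empty $W$ is defined by at most $n$ independent equations $a_{ij}X_j=c_{ij}X_i$ with $c_{ij}$ in $k^*$. So $h(W)\le nh(V)$.

At a level $P\le P_0$ we must estimate (3.3), where $u_j^P=a_{ij}\xi_j/\xi_i$. Reducing the exponents of the generators in $\xi_j/\xi_i$ modulo $P$, we can write $u_j=u_j'\gamma_j$ with $\gamma_j$ in $G$ and $Ph(u_j')\le h(V)+P\eta$. There are at most $n$ indices $j$. Every $Du_j/u_j$ is an $\mathbf F_p$-linear combination of $Du_j'/u_j'$ and the $Dg_l/g_l$. By Lemma 5.1 the vector of the $Du_j/u_j$ therefore has height at most $2d(\eta+\sum_jh(u_j'))$. It follows that
$$h(W)\le2h(V)+2d\big(nh(V)+(n+1)P\eta\big)\le(4n^2+6n+2)\,dR\eta\,M(V)\le CM(V).\qquad ∎$$

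The points $\tau$ in section 4 have $h(\tau)\le h(T)$, and always $h(\psi^{-1})\le nh(\psi)$. So the bound of Theorem 4, multiplied by $n+1$, also holds for the points $\pi_i$ in Theorems 2 and 3.

## 6. A limitation result

It remains to justify the remarks after Theorem 1. Take $K=\mathbf F_p(t)$, and let $G$ be generated by $t$ and $1-t$. In $\mathbf P_3$, with affine coordinates $x,y,z$, let $V$ be the plane $x+y=1$. Then $V(G)$ contains all the points
$$\big(t^{p^e},(1-t)^{p^e},t^a\big)\qquad(e\ge0,\ a\in\mathbf Z).\tag{6.1}$$

First, the factor $\Sigma(V)$ cannot be removed from (b). For fixed $\psi$ over $K$, consider the points $\psi^{-1}w^q$ with $w$ in $\mathbf P_3(K^*)$. At all of these the order of $z$ at $t=0$ lies in one residue class modulo $q$. Without $\Sigma(V)$, the points (6.1) with $a$ outside this class would have to lie in the finitely many $W$ themselves. But they are Zariski dense in $V$. This density also excludes (a).

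Secondly, $V(G)$ is not a finite union of sets $[\psi_1,\dots,\psi_m]_q\big(T(G)\big)$ with $\sqrt G$-automorphisms $\psi_i$ and cosets $T\subseteq V$. Suppose that it is. We may assume that each $T=\tau S$ with $\tau$ in $\mathbf P_3(G)$. No non-empty proper subsum of $x+y-1$ vanishes at $\tau$. As in the proof of Theorem 3, the three coordinates involved lie in one block, and so $x=1$ on $S$.

With the notation of section 4, the points of the corresponding set are
$$\pi_0\pi_1^{q^{l_1}}\cdots\pi_m^{q^{l_m}}\sigma^{q^{l_m}}\qquad(0=l_0\le l_1\le\cdots\le l_m,\ \sigma\in S(G)).$$
Fix $L\ge1$. The points with $l_m<L$ give only finitely many values of $x$. So we can fix $e$ such that every point (6.1) requires $l_m\ge L$. But when $l_m\ge L$, the order of $z$ at $t=0$ is determined modulo $q^L$ by the numbers $\min\{l_i,L\}$. Each set therefore accounts for at most $(L+1)^m$ classes of $a$ modulo $q^L$. For large $L$, finitely many sets cannot account for all $q^L$ classes, and we have a contradiction.
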